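\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\sH}{{\sf H}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Incompressible Galois covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes, K\"onig, Legrand and Neftin proved that, unless a finite group $G$ embeds in $\PGL_2(\Cc)$, the Galois covers of $\Pp^1_\Cc$ of group $G$ cannot all be obtained by rational pullback from those with a bounded number of branch points. We extend this theorem to algebraically closed fields of every characteristic, wild covers included, and we make it optimal in characteristic $0$. There, every possible branch point number is attained by a cover that is not a pullback of a cover with fewer branch points. From $7$ branch points on, the covers that are pullbacks only in the trivial way are Zariski-dense in every component of every Hurwitz space, and $7$ cannot be lowered. Over an arbitrary field of characteristic $0$, we obtain the theorem for symmetric groups and for all regular Galois groups with a non-trivial abelian normal subgroup.
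\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $G$ a non-trivial finite group. A \emph{$G$-cover} over $k$ is a Galois cover $f:X\to\Pp^1_k$ of group $G$, with $X$ smooth, projective and geometrically irreducible. Substituting a non-constant $T\in k(U)$ for the coordinate of $\Pp^1_k$ in an equation of $f$ gives the \emph{rational pullback} $f_T$. We only consider those $T$ for which the new equation is geometrically irreducible, so that the group is still $G$.

For inverse Galois theory, pullbacks are the realizations that come for free, and one wants to know how many others there are. Following \cite{DKLN}, a set of $G$-covers is \emph{regularly parametric} if every $G$-cover over $k$ is a pullback of one of its members. At the other extreme, call a $G$-cover $h$ \emph{incompressible} if $h=f_T$ over $\overline k$ forces $T$ to be bijective. In characteristic $0$ this means $\deg T=1$. In characteristic $p$ it also allows powers of Frobenius, which cannot be avoided. An incompressible cover is not a pullback of any cover with a different number of branch points.

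\subsection{Main results}

Write $\sH_{G,R}(k)$ (resp., $\sH_{G,\le r_0}(k)$) for the set of $G$-covers with exactly $R$ (resp., at most $r_0$) branch points. Write $G\subset\PGL_2(k)$ if $G$ embeds in $\PGL_2(k)$. The main result of D\`ebes, K\"onig, Legrand and Neftin \cite[Theorems 1.1 and 1.2]{DKLN} concerns an algebraically closed field $k$ of characteristic $0$ and a group $G\not\subset\PGL_2(\Cc)$. It says that, when $R$ is large compared with $r_0$, some cover in $\sH_{G,R}(k)$ is not a pullback of a cover in $\sH_{G,\le r_0}(k)$. Our first result removes the assumption on the characteristic and strengthens the conclusion.

\begin{theorem}\label{thm:allchar}
Let $k$ be an algebraically closed field of any characteristic.

\noindent{\rm (a)} If $G\subset\PGL_2(k)$, the single cover $\Pp^1_k\to\Pp^1_k/G$ is regularly parametric.

\noindent{\rm (b)} If $G\not\subset\PGL_2(k)$, then $\sH_{G,R}(k)$ contains an incompressible cover for every sufficiently large $R$. In particular, none of the sets $\sH_{G,\le r_0}(k)$ is regularly parametric.
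\end{theorem}

Part (a) follows from the argument of D\`ebes \cite[Corollary 2.5]{Deb18}; the new part is (b). In characteristic $p$, for example, $\PGL_2(\Ff_{p^a})$ has a regularly parametric cover, whereas $\Zz/p^2\Zz$ falls under (b). No tameness is assumed, and $k=\overline\Ff_p$ is allowed. The dimension count of \cite{DKLN} does not carry over, since covers with a bounded number of wild branch points have unbounded genus and depend on arbitrarily many parameters.

In characteristic $0$ we obtain the optimal bounds. Let $d(G)$ be the minimal number of generators of $G$. For $|G|\ge3$, the set $\sH_{G,R}(k)$ is then non-empty exactly when $R>d(G)$.

\begin{theorem}\label{thm:sharp}
Let $k$ be algebraically closed of characteristic $0$, and let $G\not\subset\PGL_2(\Cc)$.

\noindent{\rm (a)} For {\bf every} $R>d(G)$, some cover in $\sH_{G,R}(k)$ is not a pullback of any cover in $\sH_{G,\le R-1}(k)$. If moreover $R\ge5$, it can be chosen incompressible.

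\noindent{\rm (b)} For $R\ge7$ there is a Zariski-dense set $\Omega_R\subset\Aa^R(\overline\Qq)$, independent of $G$ and $k$, such that every $G$-cover whose branch points form a tuple in $\Omega_R$ is incompressible. Hence incompressible covers are Zariski-dense in {\bf every} component of the Hurwitz space of $G$-covers with $R$ branch points.

\noindent{\rm (c)} The bound $7$ is sharp. For $k=\Cc$, $G=\Ff_7\rtimes\Ff_7^*$ and each $R\in\{4,5,6\}$, there is a ramification type of length $R$ whose covers are all pullbacks of one cover with three branch points.
\end{theorem}

So one may take $R=r_0+1$ in \cite[Theorem 1.2]{DKLN} whenever covers with that many branch points exist. The value of $R$ that comes out of the proof in \cite{DKLN} is at least of order $r_0|G|^3$. The value $r_0+1$ appears in \cite[Theorem 1.3]{DKLN}, but only against pullbacks from one fixed ramification type. The statements about all ramification types in \cite[Theorem 3.1 and Remark 3.7]{DKLN} need $R$ to be large in terms of $r_0$ and $G$, and they leave out pullbacks of genus $1$ covers when $k$ is countable.

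In characteristic $0$, incompressible covers are the strongly incompressible $G$-curves of Reichstein \cite{Rei04} with quotient $\Pp^1$. Garcia-Armas \cite{GA16} showed that a strongly incompressible $G$-curve exists when $G$ acts faithfully on no curve of genus $0$. That result does not prescribe the number of branch points.

Our last result is arithmetic, and applies in particular over $\Qq$.

\begin{theorem}\label{thm:fields}
Let $k$ be any field of characteristic $0$, and let $G\not\subset\PGL_2(\Cc)$. Assume one of the following:

\noindent{\rm (i)} $G$ has a non-trivial abelian normal subgroup, and some $G$-cover over $k$ exists;

\noindent{\rm (ii)} $G=S_n$ with $n\ge5$.

\noindent Then there are incompressible $G$-covers over $k$ with arbitrarily many branch points. In particular, none of the sets $\sH_{G,\le r_0}(k)$ is regularly parametric.
\end{theorem}

The last assertion was known over ample fields. Over arbitrary fields it was known for abelian groups of even order, for their direct products with regular Galois groups, and for $S_5$ \cite[Theorem 3.10(a)]{DKLN}.

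\begin{remark}
Two questions are left open. We do not determine the smallest admissible $R$ in Theorem \ref{thm:allchar}(b) in positive characteristic. We also do not know whether Theorem \ref{thm:fields} holds for every regular Galois group $G\not\subset\PGL_2(\Cc)$.
\end{remark}

\subsection{Application}

The \emph{Beckmann--Black regular lifting property} for $G$ over $k$ asks that any two $G$-covers be pullbacks of a common $G$-cover. The following extends \cite[Corollary 1.5]{DKLN}, which treats algebraically closed fields of characteristic $0$.

\begin{corollary}
Over an algebraically closed field $k$ of any characteristic, this property holds if and only if $G\subset\PGL_2(k)$. It fails for every pair $(k,G)$ as in Theorem \ref{thm:fields}.
\end{corollary}

Indeed, a regularly parametric cover gives the property. Conversely, two incompressible covers with different branch point numbers are never pullbacks of a common cover.

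\subsection{Methods and organization of the paper}

Theorem \ref{thm:sharp} rests on a count of the parameters of $T$. A count of this kind was made by Doran \cite{Dor01} and Diarra \cite{Dia13} for pullbacks of Fuchsian equations, and the threshold $7$ already occurs in \cite[Th\'eor\`eme 5.1]{Dia13}. We use a quantitative version that includes covers of genus $1$. For those the degree of $T$ is unbounded, and we reach countable fields by specializing endomorphism rings of Jacobians. For Theorem \ref{thm:fields}(i), the classical twisting of a cover by cocycles gives families that are too large to consist of pullbacks.

For Theorem \ref{thm:allchar}, we differentiate the coefficients of $T$, as in Kodaira--Spencer arguments over function fields. This bounds the degree of $T$ without any tameness assumption. Most covers of genus $1$ are excluded by an observation of \cite[Lemma 3.2]{DKLN}: translations have no fixed points. The supersingular curves in characteristics $2$ and $3$ need a further argument with exact differentials.

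Notation and prerequisites are in \S\ref{sec:prelim}. Theorems \ref{thm:sharp} and \ref{thm:fields} are proved in \S\ref{sec:zero}, and Theorem \ref{thm:allchar}(b) in \S\ref{sec:p}.

\section{Notation, terminology, and prerequisites}\label{sec:prelim}

In this section $k$ is algebraically closed, of characteristic $p\ge0$.

\subsection{Basic terminology}

Let $f:X\to\Pp^1_k$ be a $G$-cover. Its \emph{genus} is the genus $g$ of $X$. For $\tau\in\Pp^1(k)$, let $\delta_f(\tau)$ be the different exponent divided by the ramification index, at any point above $\tau$. The Riemann--Hurwitz formula reads
\[
\chi(f):=\sum_\tau\delta_f(\tau)-2=\frac{2g-2}{|G|}.
\]
The \emph{local torsor} of a cover of the $U$-line at $q\in k$ is the $G$-torsor it induces over $k((z))$, where $z=U-q$. For $T\in k(U)\setminus k$, we write $e(q)$ for the ramification index of $T$ at $q$.

Over $\Cc$, the \emph{ramification type} of a cover is the tuple of conjugacy classes of its local monodromies. In characteristic $0$, the Hurwitz space of $G$-covers with $R$ branch points is finite and \'etale over the space of $R$-element subsets of $\Pp^1$.

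\subsection{Pullbacks and compressions}

A \emph{compression} of a $G$-cover $h:Y\to\Pp^1_k$ is a non-constant $G$-equivariant map $\varphi:Y\to X$ to a smooth projective curve on which $G$ acts faithfully. By L\"uroth's theorem, $f:X\to X/G$ is then a $G$-cover of $\Pp^1_k$. Faithfulness gives $k(Y)=k(X)k(U)$, so $h=f_T$ for the induced map $T$ of quotients. Conversely, every presentation $h=f_T$ comes from a compression. The maps $\varphi$ and $T$ have the same degree and the same separable degree.

If $\varphi$ has inseparable degree $p^a>1$, the subfield $k(X)^{1/p^a}$ of $k(Y)$ defines a separable compression with the same separable degree. So \emph{$h$ is incompressible if and only if it has no separable compression of degree $\ge2$.} For a separable compression of degree $n$, Riemann--Hurwitz gives
\begin{equation}\label{eq:RH}
n\,\chi(f)\le\chi(h).
\end{equation}
If $G\not\subset\PGL_2(k)$, the target of a compression has positive genus.

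\begin{proof}[Proof of Theorem \ref{thm:allchar}{\rm (a)}]
Given $h:Y\to\Pp^1_k$, twist the $G$-curve $\Pp^1$ by the extension $k(Y)/k(U)$. The result is a smooth conic over $k(U)$, which has infinitely many rational points by Tsen's theorem. These points are the equivariant maps $Y\to\Pp^1_k$. Only finitely many of the maps are constant, as $G$ has finitely many fixed points on $\Pp^1_k$.
\end{proof}

\subsection{Prerequisites}

\subsubsection{Riemann's existence theorem}\label{sss:RET}

Assume that $|G|$ is invertible in $k$. A $G$-cover with $R$ prescribed branch points exists if and only if $G$ is generated by non-trivial elements $g_1,\dots,g_R$ with product $1$. Each such tuple is realized by a cover whose inertia groups over the $j$-th point are the conjugates of $\langle g_j\rangle$, and every cover arises in this way \cite[XIII, 2.12]{SGA1}. If $|G|\ge3$, a tuple can be lengthened by replacing its last entry $g$ with $gu^{-1},u$, where $u\ne1,g$.

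\subsubsection{Patching}\label{sss:patch}

We use Harbater's construction \cite{Har87} in its rigid form \cite{Liu95}. Let $K$ be the completed algebraic closure of $k((\pi))$.

\smallskip
\noindent\emph{Let $G_1,\dots,G_s$ be subgroups generating $G$, with repetitions allowed. Let $f_i$ be a $G_i$-cover over $k$ with branch set $B_i\subset k$, and let $a_1,\dots,a_s\in k[[\pi]]$ be distinct modulo $\pi$. Then there is a $G$-cover over $K$ with branch set $\bigcup_i(a_i+\pi B_i)$. Its local torsor at $a_i+\pi b$ is induced from that of $f_i$ at $b$, in the coordinate $(U-a_i)/\pi$.}
\smallskip

The cover is obtained by gluing the covers induced from the $f_i$, over disjoint discs around the $a_i$, to the trivial cover of the complement.

\subsubsection{Curves of genus $1$}\label{sss:one}

Let $f:X\to\Pp^1_k$ be a $G$-cover of genus $1$, and let $E$ be the Jacobian of $X$. The translations in $G$ form an abelian normal subgroup $\Theta$, and $G/\Theta$ embeds in $\Aut(E,0)$. The group $\Theta$ acts freely on $X$, hence on every curve that compresses to $X$.

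If $p\ne2,3$, then $\Aut(E,0)$ is cyclic of order $2$, $4$ or $6$. If $p\in\{2,3\}$, it has order $2$ unless $E$ is the supersingular curve. In that case it is $Q_8\rtimes\Zz/3\Zz$ for $p=2$ and $\Zz/3\Zz\rtimes\Zz/4\Zz$ for $p=3$. See \cite[III.10 and Appendix A]{Sil09}. In characteristic $0$, the group $G/\Theta$ is cyclic of order $2$, $3$, $4$ or $6$, and the ramification indices of $f$ are respectively $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

\subsubsection{Specialization of endomorphisms}\label{sss:end}

The next result is due to Serre, Noot \cite[Corollary 1.5]{Noo95} and Masser; see also \cite[\S1]{MP12}.

\smallskip
\noindent\emph{Let $\mathcal J$ be an abelian scheme over an irreducible $\overline\Qq$-variety $S$ with geometric generic point $\overline\eta$. Then the specialization map $\End(\mathcal J_{\overline\eta})\to\End(\mathcal J_s)$ is bijective for some $s\in S(\overline\Qq)$.}
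\smallskip

Applying this to all open subsets of $S$ shows that such points $s$ are Zariski-dense.

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:fields}}\label{sec:zero}

All fields in this section have characteristic $0$, and $k$ is algebraically closed except in \S\ref{ss:fields}. A pullback $f_T$ is \emph{proper} if $\deg T\ge2$.

\subsection{Dimension estimates}

A \emph{pattern} $\Pi$ consists of $r\ge3$ partitions of an integer $n\ge2$, in which $R$ of the parts carry the labels $1,\dots,R$. If $a$ is the number of unlabelled parts, put
\[
\kappa(\Pi)=(r-2)(n-1)-a .
\]
Consider the rational functions $T$ of degree $n$ whose ramification over some distinct points $\tau_1,\dots,\tau_r$ is given by the $r$ partitions. Let $t_j$ be the point corresponding to the label $j$. By Chevalley's theorem, the tuples $(t_1,\dots,t_R)$ so obtained form a constructible subset $\Sigma_\Pi$ of $(\Pp^1)^R$, defined over $\Qq$.

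\begin{lemma}\label{lem:dim}
We have $\dim\Sigma_\Pi\le R-\kappa(\Pi)$.
\end{lemma}

\begin{proof}
Take $T$ as above, over any algebraically closed field, with $(\tau_1,\tau_2,\tau_3)=(0,1,\infty)$. Let $b$ be the number of its branch points other than the $\tau_i$. There are $a+R$ points above the $\tau_i$, so Riemann--Hurwitz gives $b\le 2n-2-(rn-a-R)$. This is the inequality $r+b\le R-\kappa(\Pi)$.

Let $k_0$ be the algebraic closure of the field generated by these $r+b$ points. Its transcendence degree is at most $r+b-3$. The cover $T$ descends to $k_0$, that is, $T=T_1\circ\mu$ with $T_1\in k_0(U)$ and $\mu$ a M\"obius transformation. All $\mu(t_j)$ lie in $\Pp^1(k_0)$. Hence the $t_j$ generate a field of transcendence degree at most $r+b$.
\end{proof}

Let $h=f_T$ be a proper pullback of a Galois cover $f$ of positive genus, with any group. Let $f$ have branch points $\tau_1,\dots,\tau_r$, with ramification indices $e_1\le\dots\le e_r$. Let $h$ have branch points $t_1,\dots,t_R$, with indices $m_1,\dots,m_R$. By Abhyankar's lemma, the ramification index of $h$ over a point $q\in T^{-1}(\tau_i)$ is $e_i/\gcd(e_i,e(q))$. So $T$ has a pattern $\Pi$ with $(t_1,\dots,t_R)\in\Sigma_\Pi$, whose unlabelled parts over $\tau_i$ are multiples of $e_i$. Put
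\[
\beta(h,f)=
\begin{cases}
R/2-2&\text{if } r\ge4,\\
\sum_j\max(1/m_j,1/6)-1&\text{if } r=3 \text{ and } e_1=2,\\
\sum_j\max(1/m_j,1/3)-1&\text{if } r=3 \text{ and } e_1\ge3.
\end{cases}
\]
This number depends only on the $e_i$ and the $m_j$. It is at least $R/6-1$, since $R\ge3$.

\begin{lemma}\label{lem:kappa}
We have $\kappa(\Pi)\ge\beta(h,f)$.
\end{lemma}

\begin{proof}
Let $r\ge4$. Unlabelled parts are at least $2$, so $2a+R\le rn$. Therefore
\[
\kappa(\Pi)\ge\tfrac12(r-4)(n-2)+R/2-2\ge R/2-2 .
\]
Let $r=3$, so that $\sum_i1/e_i\le1$. Choose $(\epsilon_1,\epsilon_2,\epsilon_3)$ to be $(3,3,3)$ if $e_1\ge3$, to be $(2,4,4)$ if $e_1=2$ and $e_2\ge4$, and to be $(2,3,6)$ otherwise. Then $\epsilon_i\le e_i$ and $\sum_i1/\epsilon_i=1$, whence
\[
n=\sum_{i=1}^3\ \sum_{T(q)=\tau_i}\frac{e(q)}{\epsilon_i}.
\]
An unlabelled point contributes at least $1$. A point $t_j$ above $\tau_i$ contributes at least $1/\epsilon_3$, and also at least $e(t_j)/e_i\ge1/m_j$. As $\kappa(\Pi)=n-a-1$, the claim follows.
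\end{proof}

Suppose that $f$ has genus at least $2$. Then $\chi(f)\ge1/42$ by Hurwitz's bound, and $\chi(f)\ge r/2-2$. Since $\chi(h)<R-2$, inequality \eqref{eq:RH} gives
\begin{equation}\label{eq:bounded}
n\le42R\quad\text{and}\quad r\le2R .
\end{equation}
For a real number $c$, let $W_R(c)$ be the union of the closures of the $\Sigma_\Pi$, over the finitely many patterns that satisfy \eqref{eq:bounded} and $\kappa(\Pi)\ge c$. By Lemma \ref{lem:dim}, $\dim W_R(c)\le R-c$.

\subsection{Choice of the branch points}

\begin{proposition}\label{prop:omega}
For each $R\ge3$ there is a Zariski-dense set $\Omega_R\subset\Aa^R(\overline\Qq)$ of tuples of distinct points with the following property. If a Galois cover $h$ over $k$ has its branch tuple in $\Omega_R$ and is a proper pullback of a cover $f$ of positive genus, then $\beta(h,f)\le0$.
\end{proposition}

\begin{proof}
Consider the finitely many families of connected cyclic covers
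\begin{equation}\label{eq:cyclic}
y^\ell=\prod_{j=1}^R(U-t_j)^{c_j},\qquad \ell\in\{2,3,4,6\},\quad 0<c_j<\ell,\quad \ell\mid\textstyle\sum_jc_j .
\end{equation}
Over a dense open subset $S$ of $\Aa^R_{\overline\Qq}$ on which the $t_j$ are distinct, they give smooth projective families of curves. Let $\mathcal J$ be the product of their relative Jacobians. Let $\Omega_R$ be the set of ${\bf t}\in S(\overline\Qq)\setminus W_R(1)$ with $\End(\mathcal J_{\bf t})=\End(\mathcal J_{\overline\eta})$. It is dense by \S\ref{sss:end}.

Let $h:Y\to\Pp^1_k$ and $f:X\to\Pp^1_k$ be as in the statement, with $h$ branched at ${\bf t}\in\Omega_R$. If $X$ has genus at least $2$, then ${\bf t}\notin W_R(1)$ gives $\kappa(\Pi)\le0$, and Lemma \ref{lem:kappa} applies.

Let $X$ have genus $1$, with $\Theta$ as in \S\ref{sss:one}. Let $\sigma$ generate $G/\Theta$, and let $\ell$ be its order. As $\Theta$ acts freely on $Y$, the cyclic cover $Y/\Theta\to\Pp^1_k$ has the same branch points and indices as $h$. It is the fibre $\mathcal C_{\bf t}$ of one of the families \eqref{eq:cyclic}. It has an equivariant map $\varphi$ onto $X/\Theta$, which we view as an elliptic curve with origin at a fixed point of $\sigma$.

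The endomorphism $\alpha=\varphi^*\varphi_*$ of the Jacobian of $\mathcal C_{\bf t}$ is defined over $\overline\Qq$, as all endomorphisms are. It commutes with $\sigma$, has one-dimensional image, and satisfies $\Phi_\ell(\sigma)\alpha=0$, where $\Phi_\ell$ is the cyclotomic polynomial. By the choice of ${\bf t}$, it lifts to an endomorphism $\widetilde\alpha$ of the Jacobian of $\mathcal C_{\overline\eta}$. The lift has the same three properties, since they can be read on a Tate module. So the image of $\widetilde\alpha$ is an elliptic curve $E'$ on which $\sigma$ acts with order $\ell$.

Let $D_\infty$ be the fibre of $\mathcal C_{\overline\eta}$ over $U=\infty$. The map $y\mapsto2\widetilde\alpha(\ell[y]-D_\infty)$ is a compression $\mathcal C_{\overline\eta}\to E'$ of degree at least $4$. Its pattern $\Pi'$ has $\kappa(\Pi')\le0$ by Lemma \ref{lem:dim}, because $\Sigma_{\Pi'}$ contains the generic point. The covers $\mathcal C_{\overline\eta}\to\Pp^1$ and $E'\to E'/\langle\sigma\rangle$ have the same ramification indices as $h$ and $f$. Lemma \ref{lem:kappa} now gives $\beta(h,f)\le\kappa(\Pi')\le0$.
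\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(a) and (b)}

All $G$-covers have positive genus. For $R\ge7$ we always have $\beta(h,f)\ge R/6-1>0$, so (b) follows from Proposition \ref{prop:omega}.

For (a), note that $G$ is not cyclic, so every $G$-cover has at least $3$ branch points. This settles $R=3$. Let $R\ge4$. If $G$ is generated by an involution $x$ and one more element $y$, lengthen $(x,x,y,y^{-1})$ to an $R$-tuple as in \S\ref{sss:RET}. Otherwise, take any generating $R$-tuple of non-trivial elements with product $1$. Let $h$ be a corresponding cover with branch tuple in $\Omega_R$, and suppose that $h$ is a proper pullback of $f$.

If $r=3$ and $e_1=2$, then $G$ is of the first kind. Two of the $m_j$ equal $2$, and so $\beta(h,f)>0$. If $r=3$ and $e_1\ge3$, then $\beta(h,f)\ge R/3-1>0$. Both cases contradict Proposition \ref{prop:omega}. Hence $r\ge4$ and $R/2-2\le0$, that is, $R=4\le r$. This proves both assertions of (a). \qed

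\begin{remark}
The condition $R\ge5$ in (a) is needed. A cover of group $(\Zz/2\Zz)^3$ with $4$ branch points is an elliptic curve $E$ with the action of $E[2]\times\{\pm1\}$. Multiplication by $3$ is a compression of it.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}(c)}

We use Schwarz--Christoffel integrals. Let $\mathcal O=\Zz[\mu_6]$, and let $\mathfrak p$ be an ideal of norm $7$. Identify $G$ with the group of maps $z\mapsto uz+c$ of $X=\Cc/\mathfrak p$, where $u\in\mu_6$ and $c\in\mathcal O/\mathfrak p$. This group of order $42$ is neither cyclic nor dihedral, so $G\not\subset\PGL_2(\Cc)$. The cover $X\to X/G$ has three branch points.

Put $\alpha_1=\dots=\alpha_{R-1}=1/6$, $\alpha_R=(7-R)/6$ and $u_j=\exp(2\pi i\alpha_j)$. Then $\sum_j\alpha_j=1$. The elements of $G$ with linear part $u_j$ form a conjugacy class $C_j$. Since $\prod_ju_j=1$, and any two distinct elements of $C_1=C_2$ generate $G$, covers of type $(C_1,\dots,C_R)$ exist.

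Let $Y\to\Pp^1_\Cc$ be such a cover. We may assume that its branch points $t_1,\dots,t_R$ are finite. Let $\gamma_1,\dots,\gamma_R$ be standard loops around them, with product $1$, acting on the universal cover of $\Pp^1(\Cc)\setminus\{t_1,\dots,t_R\}$. On that universal cover, consider the primitives $F$ of the forms
\[
Q(U)\prod_j(U-t_j)^{\alpha_j-1}\,dU,\qquad Q\in\Cc[U],\quad\deg Q\le R-3 .
\]
These forms are holomorphic over $\infty$, and the $F$ form a vector space of dimension $R-1$. Near $t_j$, each branch of $F$ is a constant plus $(U-t_j)^{\alpha_j}$ times a holomorphic function. We have $F\circ\gamma_j=u_jF+c_j$ for constants $c_j$, and the product relation gives
\begin{equation}\label{eq:cocycle}
c_1+u_1c_2+\dots+u_1\cdots u_{R-1}c_R=0 .
\end{equation}
If all $c_j$ vanish, then $F^6$ is single-valued and bounded. So $F$ is constant, and $F=u_1F$ gives $F=0$. By dimension, every solution of \eqref{eq:cocycle} therefore comes from some $F$.

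The monodromy of $Y$ sends $\gamma_j$ to a map $z\mapsto u_jz+\overline c_j$, where the $\overline c_j\in\mathcal O/\mathfrak p$ satisfy \eqref{eq:cocycle}. The coefficients of \eqref{eq:cocycle} are units, so this solution lifts to $\mathcal O$. The corresponding $F$, taken modulo $\mathfrak p$, is a $G$-equivariant holomorphic map $Y\to X$. It is not constant, because $G$ has no fixed point on $X$. \qed

\subsection{Extension to more general fields}\label{ss:fields}

\begin{proof}[Proof of Theorem \ref{thm:fields} in case {\rm (i)}]
Let $A$ be the subgroup generated by the abelian minimal normal subgroups of $G$. It is abelian and normal, and it meets every non-trivial abelian normal subgroup non-trivially. Fix a $G$-cover $f_0:Y_0\to\Pp^1_k$ unramified over $\infty$, of genus $g_0$ and with $r_1$ branch points. Let $\rho$ be the associated homomorphism from the absolute Galois group of $k(U)$ onto $G$. Through $\rho$ and conjugation, $A$ is a Galois module.

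\smallskip
\noindent\emph{First step: twisting.} Let $m$ be the exponent of $A$, and put $k'=k(\mu_m)$ and $L=k'(Y_0)$. For a large integer $\ell$, let $V$ be the $k$-vector space of elements of $L$ with polar divisor at most $\ell f_0^*(\infty)$. Take a family ${\bf b}=(b_a)_{a\in A\setminus\{1\}}$ of non-zero elements of $V$. After a choice of generator of $\mu_m$, each $b_a$ has a Kummer class $[b_a]\in H^1(L,\Zz/m\Zz)$. Let $\xi$ be a cocycle representing
\[
\operatorname{cores}_{L/k(U)}\Big(\sum_a[b_a]\,a\Big)\in H^1(k(U),A).
\]
Then $\rho_{\bf b}=\xi\rho$ is a homomorphism to $G$ that agrees with $\rho$ modulo $A$.

Over $\overline k$, the $k$-curve $Y_0\otimes_kk'$ is a disjoint union of $[k':k]$ copies of $Y_0$. So ${\bf b}$ becomes a family of $\nu=[k':k](|A|-1)$ sections of a very ample line bundle of degree $M=\ell|G|$ on $Y_0\otimes_k\overline k$. For ${\bf b}$ in a dense open set, the $\nu M$ zeros of these sections are simple, and their images in $\Pp^1$ are distinct, finite and not branch points of $f_0$. This follows from Bertini's theorem, and from the fact that the pairs of distinct points in a fibre of $f_0$ form a one-dimensional family, each pair imposing two conditions. Call these images the \emph{new points}. They determine the $\nu$ zero divisors up to finitely many choices, so they vary in a family of dimension $\nu(M-g_0)$.

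The restriction of $\xi$ to $L$ is the sum of the $\Gal(L/k(U))$-conjugates of $\sum_a[b_a]a$. At a new point coming from a zero of $b_a$, exactly one term of this sum ramifies. So the inertia group of $\rho_{\bf b}$ there is conjugate to $\langle a\rangle$. The only other possible branch points are $\infty$ and those of $f_0$.

The geometric image $H$ of $\rho_{\bf b}$ satisfies $HA=G$ and contains a conjugate of each $a\in A$. As $A$ is abelian, these are $H$-conjugates, so $H=G$. Thus $\rho_{\bf b}$ defines a $G$-cover $h_{\bf b}$ over $k$. Its branch point number $R$ satisfies $\nu M\le R\le\nu M+r_1+1$.

\smallskip
\noindent\emph{Second step: excluding compressions over $\overline k$.} For a target of genus $1$, the group $\Theta$ would be non-trivial, since $G$ is not cyclic. It would then contain all conjugates of some $a\in A\setminus\{1\}$. One of them has a fixed point, which contradicts \S\ref{sss:one}.

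If $h_{\bf b}$ is a proper pullback of a cover of genus at least $2$, its branch tuple lies in $W_R(R/6-1)$ by Lemma \ref{lem:kappa}. The tuple of new points then lies in one of finitely many projections of such sets. These have dimension at most $\frac56(\nu M+r_1+1)+1$, which is less than $\nu(M-g_0)$ for large $\ell$. So this does not happen for ${\bf b}$ in a dense open subset of the affine space $V^{|A|-1}$. That subset has $k$-points, and $R$ tends to infinity with $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields} in case {\rm (ii)}]
Let $C\subset\Pp^1\times\Pp^1$ be a general curve of degree $\ell\ge2$ in $U$ and degree $n$ in $y$. It is smooth and connected. Its projection to the $U$-line is simply branched, at $R=2\ell(n-1)$ points. So the Galois closure $h$ has geometric group $S_n$, and all $m_j$ equal $2$.

The branch points determine $(C,U)$ up to finitely many choices. By adjunction, $(C,U)$ determines the line bundle $y^*\mathcal O(1)$ up to $(n-2)$-torsion. The space of sections of this bundle has dimension $2$, because $H^1(\Pp^1\times\Pp^1,\mathcal O(-\ell,1-n))=0$. Hence $y$ is determined up to $\PGL_2$ and finitely many choices. The branch sets therefore vary in dimension
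\[
(n+1)(\ell+1)-4>R/2+2\ge\dim W_R(R/2-2).
\]
Choose $C$ over $k$ with branch tuple outside $W_R(R/2-2)$. As $S_n$ is not solvable, it has no cover of genus $1$. As all $m_j$ equal $2$, any presentation of $h$ as a proper pullback would have $\beta(h,f)\ge R/2-2$. By Lemma \ref{lem:kappa}, $h$ is incompressible.
\end{proof}

\section{Proof of Theorem \ref{thm:allchar}(b)}\label{sec:p}

By Theorem \ref{thm:sharp}(a), we may assume that $k$ has characteristic $p>0$.

\subsection{Differentiating a pullback}

Let $h=f_T$ with $T$ of degree $n$. For a set $S$ of points of the $U$-line, put
\[
\lambda(S)=\sum_{q\in S}e(q)\,\delta_f(T(q)).
\]
The value of $\lambda$ on the whole line is $n(\chi(f)+2)$. The next lemma says that, if $T$ can move while the ramification of $h$ outside $S$ stays fixed, then $S$ carries a definite share of this total.

\begin{lemma}\label{lem:der}
Let $k_1\subset K$ be algebraically closed fields, and $f:X\to\Pp^1$ a $G$-cover over $k_1$, unramified over $\infty$. Let $h=f_T$, where $T\in K(U)\setminus k_1(U)$ has degree $n$. Let $S$ be a set of branch points of $h$. Assume that every other branch point lies in $k_1$, and that the local torsor there descends to $k_1((z))$. Then $\lambda(S)\ge n\chi(f)$.
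\end{lemma}

\begin{proof}
Write $T=T_1/T_2$ in lowest terms, with $T_2$ monic. The coefficients generate a transcendental, separably generated extension of $k_1$. This extension has a non-zero $k_1$-derivation $D$. Extend $D$ to its separable closure $L\subset K$, and then to $L(U)$ by $DU=0$.

We have $DT\ne0$. Otherwise $T_2$ would divide $DT_2$, which has smaller degree, and this would force $DT_2=DT_1=0$ and $D=0$. Also, the polar divisor of $DT$ is at most twice that of $T$. We claim that
\begin{equation}\label{eq:order}
\ord_q(DT)\ge e(q)\,\delta_f(\tau)
\end{equation}
whenever $q\notin S$ and $\tau=T(q)$ is a branch point of $f$. Summing the orders of $DT$ over all points then gives $0\ge n(\chi(f)+2)-\lambda(S)-2n$, which is the lemma.

The point $q$ is algebraic over $L$. Let $F\subset K((z))$ be the completion of $L(U)$ at $q$, where $z=U-q$ (or $z=1/U$ if $q=\infty$). The derivation $D$ extends continuously to $F$ and preserves its valuation ring.

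Moreover, $F$ is separably closed in $K((z))$. Indeed, its purely inseparable extension $F\overline L$ is a henselian discretely valued field with uniformizer $z$ and algebraically closed residue field. A finite separable extension of $F\overline L$ inside $K((z))$ has ramification index and residue degree $1$, so it is trivial. Consequently, two $G$-torsors over $F$ that become isomorphic over $K((z))$ are already isomorphic over $F$.

It follows that the pullback of $f$ along $T$ splits over a finite separable extension $F'$ of $F$ whose valuation ring is preserved by $D$. If $h$ is unramified over $q$, take $F'=F$. Otherwise $q\in k_1$ and $F=L((z))$, and the torsor comes from one over $k_1((z))$. The latter splits over a finite separable extension $k_1((w))$. Take $F'=L((w))$, on which $D$ acts coefficientwise.

A splitting is a $k_1$-embedding $k_1(X)\subset F'$ that identifies the function $f$ with $T$. The valuation $v$ of $F'$ is centred at a point $x\in X$ above $\tau$. Let $\xi$ be a uniformizer at $x$. Then $DT=(df/d\xi)\,D\xi$ and $v(D\xi)\ge0$. The order of $df/d\xi$ at $x$ is the different exponent. Hence $v(DT)\ge\delta_f(\tau)\,v(T-\tau)$, which is \eqref{eq:order}.
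\end{proof}

\subsection{Targets of genus at least $2$}

\begin{proposition}\label{prop:two}
Fix $G$ and $c>0$. The following holds for all sufficiently large $N$. Let $k'\subset K$ be algebraically closed fields, and $h$ a $G$-cover over $K$ of genus at most $cN$. Assume that its branch points are $N$ elements $t_1,\dots,t_N$ algebraically independent over $k'$, together with at most $c$ elements of $k'$. Assume also that all its local torsors descend to $k'((z))$. Then $h$ has no separable compression of degree $\ge2$ to a curve of genus $\ge2$.
\end{proposition}

\begin{proof}
Suppose that $h=f_T$, with $T$ separable of degree $n\ge2$ and $f$ of genus $g\ge2$. Curves of genus $g$ have $3g-3$ moduli and finitely many automorphisms. So, in a suitable coordinate, $f$ is unramified over $\infty$ and defined over an algebraically closed field $k''$ of transcendence degree at most $3g-3$ over $k'$.

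Let $S$ consist of $3g-2$ of the $t_j$. Let $k_1$ be the algebraic closure of the field generated over $k''$ by the remaining $t_j$. Its transcendence degree over $k'$ is less than $N$. Hence $T\notin k_1(U)$, since otherwise all branch points of $h$ would lie in $k_1$. By Lemma \ref{lem:der}, $\lambda(S)\ge n\chi(f)$.

If there were $|G|+2$ disjoint such sets $S$, we would get $(|G|+2)\chi(f)\le\chi(f)+2$. This contradicts $\chi(f)\ge2/|G|$. Therefore
\[
N<(3g-2)(|G|+2)\le4(g-1)(|G|+2).
\]
By \eqref{eq:RH} we have $n(g-1)\le cN$, and so $n\le n_0:=4c(|G|+2)$.

Let $r$ be the branch point number of $f$. Every point above a branch point of $f$ at which $T$ is unramified is a branch point of $h$. The ramification indices of $T$ that exceed $1$ add up to at most $4n-4$. Thus $N+c\ge rn-4n$, and $r\le(N+c)/2+4$. Finally, the $t_j$ are algebraic over the field generated by the branch points of $f$ and the coefficients of $T$. Hence
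\[
N\le r+2n+1\le(N+c)/2+2n_0+5,
\]
which fails for large $N$.
\end{proof}

\subsection{Construction of the covers}\label{ss:construct}

From now on $G\not\subset\PGL_2(k)$. Let $K$ be as in \S\ref{sss:patch}, and let $k'$ be the algebraic closure of $k(\pi)$ in $K$. Recall that $k((\pi))$ has infinite transcendence degree over $k(\pi)$.

If $p\nmid|G|$, take a tuple of length $R$ with product $1$ that contains every non-trivial element of $G$. Apply \S\ref{sss:RET} over $K$, with branch points algebraically independent over $k'$.

If $p\mid|G|$, list all non-trivial cyclic $p$-subgroups of $G$ and all non-trivial cyclic subgroups of order prime to $p$. There is one exception. If $G=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$, the only subgroup of the second kind that we list is $C$, and we omit it if it is trivial. In all cases the listed subgroups generate $G$, and every element of prime order is conjugate into one of them. In the exceptional case this uses the Schur--Zassenhaus theorem.

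For each listed subgroup, choose a cover over $k$ that is totally ramified at each branch point, as follows.
\begin{itemize}
\item For order prime to $p$, take a Kummer cover with two branch points.
\item For order $p$, take $y^p-y=V$, whose ramification break is $1$.
\item For order $4$ and $p=2$, take $x^2+x=V$, $y^2+y=x^3+V^7$. A generator is $(x,y)\mapsto(x+1,y+x+\zeta)$, where $\zeta^2+\zeta=1$. As $V^7=x^{14}+x^{13}+\cdots$, the two quadratic layers have breaks $1$ and $13$.
\item For other powers of $p$, take any Artin--Schreier--Witt cover with one branch point.
\end{itemize}
Change coordinates so that all branch points are finite and the wild ones are at $0$. Patch these covers as in \S\ref{sss:patch}, with $a_i\in k$, together with $N$ further copies of one of the covers of order $p$. Place the copies at points $t_1,\dots,t_N\in k[[\pi]]$ algebraically independent over $k'$. As $N$ varies, the branch point number $R$ takes every large value.

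In both cases the cover satisfies the hypotheses of Proposition \ref{prop:two}, with $c$ independent of $R$. Spread it out to a family of $G$-covers over an irreducible $k$-variety, with constant branch point number, inertia groups and ramification filtrations. By \eqref{eq:RH}, a separable compression of a member to a curve of genus $\ge2$ has bounded degree and a target of bounded genus. Such compressions form a family of finite type. By Chevalley's theorem, the members admitting one of degree $\ge2$ form a constructible subset of the base. For large $R$ this subset misses the generic point, so it misses some $k$-point.

Let $h:Y\to\Pp^1_k$ be the member at such a point. It has $R$ branch points, and every element of $G$ of prime order has a fixed point on $Y$. To prove that $h$ is incompressible, it remains to exclude targets of genus $1$.

\subsection{Targets of genus $1$}

Suppose that $\varphi:Y\to X$ is a separable compression with $X$ of genus $1$. The group $\Theta$ acts freely on $Y$, so it is trivial. Since $G\not\subset\PGL_2(k)$, it follows from \S\ref{sss:one} that $p\in\{2,3\}$, that $X$ is supersingular, and that $G=P\rtimes C$ as in \S\ref{ss:construct}. Here $P$ is a non-trivial subgroup of $Q_8$ or of $\Zz/3\Zz$.

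By construction, $Y'=Y/P$ is a tame cover of $\Pp^1_k$ with at most two branch points, so it has genus $0$. Let $\omega\ne0$ be a regular differential on $X$. It is fixed by the $p$-group $P$. As $\varphi$ is separable, $\varphi^*\omega$ is the pullback of a non-zero rational differential $\eta$ on $Y'$. The Cartier operator kills $\omega$, because $X$ is supersingular, and it commutes with separable pullback. So $\eta$ is exact, and in particular has no simple pole. We show that $\eta$ has no pole at all, which is impossible in genus $0$.

Let $y\in Y$ have image $y'\in Y'$ and stabilizer $I$ in $P$. If $I$ is trivial, then $\eta$ is regular at $y'$. If $|I|=p$, the break is $1$, and
\[
0\le\ord_y(\varphi^*\omega)=p\,\ord_{y'}(\eta)+2(p-1).
\]
Hence $\ord_{y'}(\eta)\ge-1$, and $\eta$ is again regular at $y'$.

The remaining case is $p=2$ with $I=\langle\sigma\rangle$ of order $4$. Taking $\varphi(y)$ as origin, we may write $X$ as $w^2+w=v^3$, with
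\[
\sigma(v)=v+1,\qquad\sigma^2(w)=w+1,\qquad\omega=dv .
\]
Let $F$ be the completion of $k(Y)$ at $y$. The first layer has break $1$, so $F^{\sigma^2}=k((1/x))$ and $F^\sigma=k((1/V))$, with $V=x^2+x$ and $\sigma(x)=x+1$. Write $\deg_x$ and $\deg_V$ for pole orders in these two fields. We have $v=x+v_1$ with $v_1\in k((1/V))$. Since $dx=dV$,
\[
\eta=(1+v_1')\,dV,\qquad\text{where } v_1'=dv_1/dV .
\]
The integer $a=\deg_V(1+v_1')$ is even, as $p=2$. Suppose that $\eta$ has a pole at $y'$, which means that $a\ge0$.

Write $v=xA^2+B^2$ with $A,B\in k((1/x))$. Then $A^2=dv/dx=1+v_1'$, so $\deg_xA=a$. Put $b=\deg_xB$, with $b=-\infty$ if $B=0$. Modulo elements $u^2+u$ with $u\in k((1/x))$,
\[
v^3\equiv x^3A^6+xA^2B^4+xA^2B+B^3 .
\]
The four terms have degrees $6a+3$, $2a+4b+1$, $2a+b+1$ and $3b$. The first two degrees are distinct, and the larger of them is odd and exceeds the last two. It is therefore the break of $F=k((1/x))(w)$ over $k((1/x))$. Thus
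\[
\max(6a+3,\ 2a+4b+1)=13 .
\]
As $a$ is even and non-negative, this forces $a=0$ and $b=3$. But then $\deg_xv=6$, so $\deg_Vv_1=3$ and $a=\deg_V(1+v_1')=2$, a contradiction.

Hence $\eta$ is regular everywhere, and $\varphi$ cannot exist. The cover $h$ is incompressible, which proves Theorem \ref{thm:allchar}(b). \qed

\begin{thebibliography}{DKLN}

\bibitem[D\`eb18]{Deb18} P.~D\`ebes, \emph{Groups with no parametric Galois realizations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 143--179.

\bibitem[DKLN]{DKLN} P.~D\`ebes, J.~K\"onig, F.~Legrand and D.~Neftin, \emph{Rational pullbacks of Galois covers}, Math. Z. \textbf{299} (2021), 1507--1531; arXiv:1807.01937.

\bibitem[Dia13]{Dia13} K.~Diarra, \emph{Construction et classification de certaines solutions alg\'ebriques des syst\`emes de Garnier}, Bull. Braz. Math. Soc. \textbf{44} (2013), 129--154; arXiv:1201.1499.

\bibitem[Dor01]{Dor01} C.~F.~Doran, \emph{Algebraic and geometric isomonodromic deformations}, J. Differential Geom. \textbf{59} (2001), 33--85.

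\bibitem[GA16]{GA16} M.~Garcia-Armas, \emph{Strongly incompressible curves}, Canad. J. Math. \textbf{68} (2016), 541--570; arXiv:1311.5635.

\bibitem[Har87]{Har87} D.~Harbater, \emph{Galois coverings of the arithmetic line}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 165--195.

\bibitem[Liu95]{Liu95} Q.~Liu, \emph{Tout groupe fini est un groupe de Galois sur $\Qq_p(T)$, d'apr\`es Harbater}, Contemp. Math. \textbf{186} (1995), 261--265.

\bibitem[MP12]{MP12} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206; arXiv:0907.4781.

\bibitem[Noo95]{Noo95} R.~Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

\bibitem[Rei04]{Rei04} Z.~Reichstein, \emph{Compressions of group actions}, CRM Proc. Lecture Notes \textbf{35}, Amer. Math. Soc., 2004, 199--202.

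\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
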